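\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\renewcommand\O{\mathcal O}
\newcommand\Br{\operatorname{Br}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\SL{\operatorname{SL}}
\newcommand\ev{\operatorname{ev}}

\numberwithin{equation}{section}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title{Calabi-Yau 3-folds with the same curve counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
We construct two simply connected projective Calabi-Yau 3-folds which are not homotopy equivalent, but whose Gromov-Witten partition functions agree in every genus and every numerical curve class. Their stable pairs invariants and BPS counts also agree. The two 3-folds have different Brauer groups. A second such pair has fundamental groups $\Z/4$ and $\Z/2\times\Z/2$.

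The examples are obtained by gluing two pieces along an abelian surface and smoothing. The topology depends upon the gluing over $\Z$, while the curve counts depend only upon the gluing over $\C$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

There are four standard ways to count curves on a Calabi-Yau 3-fold\footnote{Our Calabi-Yau 3-folds are nonsingular and projective over $\C$, with $K_X\cong\O_X$ and $H^1(\O_X)=0$.} $X$: by stable maps, by ideal sheaves, by stable pairs, and by BPS states. Their equivalence was conjectured in \cite{MNOP,PT} and is now known \cite{Bridgeland,Pardon}. The rank 1 counts in turn govern the counts of sheaves of higher rank \cite{FT,LLPZ,Rekuski}. So a single series lies behind all of these theories.

It is natural to ask how much of $X$ the series remembers. Curve counts can separate diffeomorphic 3-folds \cite{Ruan}, and genus 1 can separate Calabi-Yau models which agree in genus 0 \cite{AM}. One might hope that all genera together determine the deformation class of $X$, or at least its homotopy type. We show that they do not.

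Following the convention of \cite[Section 3.4]{PT}, we index the invariants by the lattice of numerical curve classes,
$$
N_1(X)=H_2(X,\Z)/\text{torsion}.
$$
The partition function is then the usual series on the complexified K\"ahler cone. We say $X$ and $X'$ have \emph{the same curve counts} if their Hodge numbers agree and there is an isomorphism $N_1(X)\cong N_1(X')$ which matches
\begin{enumerate}
\item[(i)] the cubic intersection forms and the second Chern classes,
\item[(ii)] the Gromov-Witten invariants $N_{g,\beta}$ and the BPS counts $n_{g,\beta}$ for all $g$ and $\beta\ne0$,
\item[(iii)] the stable pairs invariants $P_{m,\beta}$ and the DT invariants $I_{m,\beta}$ for all $m$ and $\beta$.
\end{enumerate}

\begin{thm}\label{main}
There exist simply connected Calabi-Yau 3-folds $X$ and $X'$ with the same curve counts for which $\Br(X)$ has odd order and $\Br(X')$ has even order.

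There also exist Calabi-Yau 3-folds with the same curve counts whose fundamental groups are $\Z/4$ and $\Z/2\times\Z/2$.
\end{thm}

The Brauer group of a Calabi-Yau 3-fold is the torsion subgroup of $H^3(X,\Z)$. Hence, the members of each pair are not homotopy equivalent, deformation equivalent, birational, or Galois conjugate. The members of the first pair are not derived equivalent either, since $|H_1(X,\Z)|\cdot|\Br(X)|$ is a derived invariant \cite{Addington}.

All of our examples come from one construction. The input is an integer
$$
x\in\{1,2,4,5,7,8\},
$$
an isogeny $\phi\colon F_1\to F_2$ of elliptic curves of degree $9-x$, and a subgroup $\Gamma\subset F_1$ of order $x$. In Sections \ref{defs} and \ref{threefolds}, we associate to these data a Calabi-Yau 3-fold $X(\phi,\Gamma)$ with
$$
h^{1,1}=h^{2,1}=2,\qquad \pi_1\cong\Gamma.
$$
For odd $x$, the Brauer group detects whether $\phi$ is divisible by 2. The lattices $N_1$ of all these 3-folds are identified with one sublattice $\Pi\subset\Z^2$.

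\begin{thm}\label{poly}
For every genus $g$ and every nonzero $(n,h)\in\Pi$ with $n\ge0$, there is a polynomial $p_{g,n,h}$ of degree at most $n$ such that
$$
N_{g,(n,h)}\big(X(\phi,\Gamma)\big)=p_{g,n,h}(x)
$$
for all $x$, $\phi$, and $\Gamma$.
\end{thm}

Theorem \ref{poly} is proven in Section \ref{counts}, and Theorem \ref{main} follows by taking $x=1$ and $x=4$. The idea is as follows. The 3-fold $X(\phi,\Gamma)$ degenerates to a union $Y_1\cup_AY_2$ along an abelian surface. The relative invariants of each piece are tensors on $H_1(A)$. They are fixed by monodromy, and therefore by its Zariski closure $\SL_2(\C)\times\SL_2(\C)$. The degeneration formula then sees only the relative position of two such subgroups. Over $\C$, the position is a single angle $\theta$, with
$$
\sin^2\theta=x/9.
$$
The topology of $X$ depends also upon the lattice $H_1(A,\Z)$.

The common series are not trivial. In Section \ref{examples}, we calculate infinitely many nonzero coefficients. They show that the curve counts recover the order of $\Gamma$, though not its isomorphism type.

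\subsection*{Past work and future directions}
The smoothing of normal crossing Calabi-Yau varieties goes back to Kawamata and Namikawa \cite{KN}. Hashimoto and Sano \cite{HS} vary the gluing to produce non-K\"ahler examples. That a non-primitive matching of lattices creates torsion is familiar from twisted connected sums \cite{CHNP}. Twisted fiber sums of Xiao's genus 2 fibration \cite{Xiao}, a 4-dimensional analogue of our construction, are studied by Baykur and Korkmaz \cite{BK}. The limiting value $x=9$ corresponds to a free quotient of Schoen's 3-fold by $(\Z/3)^2$, see \cite{BKOS}. Oberdieck and Pixton \cite{OP} study the Gromov-Witten theory of Schoen's 3-fold via the analogous degeneration. The passage from monodromy to its Zariski closure is a standard tool in Gromov-Witten theory, see \cite{ABPZ}. What we add is the use of that tool to compare two different projective gluings.

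The scope of Theorem \ref{main} is limited. It is a negative result, proven by examples, and we do not evaluate the series in higher genus. Moreover, curve counts can be refined by torsion classes in $H_2(X,\Z)$, and we assert nothing about the refined counts. For our first pair, they are indexed by different groups. We do not know whether the refined theory determines the homotopy type.

\section{Definitions}\label{defs}

\subsection{Partition functions}
Let $X$ be a Calabi-Yau 3-fold. For nonzero $\beta\in N_1(X)$, let $N_{g,\beta}$ be the sum of the connected genus $g$ Gromov-Witten invariants over the classes in $H_2(X,\Z)$ which map to $\beta$. Write
$$
1+\sum_{\beta\ne0}Z_{GW,\beta}(u)\,v^\beta
=\exp\Big(\sum_{\beta\ne0}\sum_{g\ge0}N_{g,\beta}\,u^{2g-2}v^\beta\Big).
$$
The integers $P_{m,\beta}$ and $I_{m,\beta}$ are the virtual counts of stable pairs and of subschemes with Euler characteristic $m$, summed over torsion in the same way.

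By Pardon's theorem \cite{Pardon}, the series $\sum_mP_{m,\beta}\,q^m$ is the expansion of a rational function which equals $Z_{GW,\beta}(u)$ after the substitution $-q=e^{iu}$. By Bridgeland's theorem \cite{Bridgeland}, the $I_{m,\beta}$ are determined by the $P_{m,\beta}$ and $\chi_{top}(X)$. The BPS counts are defined from either series by a universal formula \cite[Section 3.4]{PT}. So, to show that two 3-folds have the same curve counts, we need only compare the classical invariants and the numbers $N_{g,\beta}$.

\subsection{Triples}

\begin{defn}
A \emph{triple} $(A,\Theta,F)$ consists of an abelian surface $A$, a principal polarization $\Theta\in H^2(A,\Z)$, and an elliptic curve $F\subset A$ through the origin satisfying $\Theta\cdot F=3$.
\end{defn}

Let $E\subset A$ be the complementary elliptic curve, so that $H_1(E,\Q)$ is the $\Theta$-orthogonal complement of $H_1(F,\Q)$. The following facts are standard \cite[Section 12.1]{BL}, \cite{FK}:
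\begin{equation}\label{FE}
F\cap E=F[3]=E[3],\qquad F\cdot E=9,\qquad [F]+[E]=3\Theta.
\end{equation}
Moreover, the Weil pairings of $F$ and $E$ on the group $F\cap E$ are inverse to each other.

\subsection{Blocks}\label{blocks}
Let $R\to\PP^1$ be the rational elliptic surface obtained by blowing up the 9 base points of the Hesse pencil
$$
a(z_0^3+z_1^3+z_2^3)+b\,z_0z_1z_2=0.
$$
Let $L$ be the class of a line and $e_1,\ldots,e_9$ the exceptional sections. The cyclic permutation of the coordinates and the matrix $\operatorname{diag}(1,\zeta,\zeta^2)$, with $\zeta=e^{2\pi i/3}$, generate a group
$$
G\cong(\Z/3)^2
$$
of automorphisms of $R$ over $\PP^1$. The group acts on each nonsingular fiber as translation by the 3-torsion, and permutes the $e_j$ simply transitively.

Given a triple, identify $F$ with a nonsingular fiber of $R$, with origin on $e_1$. Then $G=F[3]=E[3]$. Let $\gamma\in G$ act on $E$ as translation by $-\gamma$. The diagonal action on $R\times E$ is free. The \emph{block} associated to the triple is the nonsingular projective 3-fold
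$$
Y=(R\times E)/G\longrightarrow\PP^1.
$$
Addition identifies the fiber $(F\times E)/G$ with $A$. The second projection
\begin{equation}\label{alb}
Y\longrightarrow E/G=A/F
\end{equation}
is a fiber bundle with fiber $R$. Let $P\subset Y$ be the fiber of \eqref{alb} over the origin, let $\Sigma\cong\PP^1\times E$ be the image of $e_1\times E$, and let
$$
H=\Sigma+P.
$$

\begin{lem}\label{block}
The block $Y$ satisfies
\begin{enumerate}
\item[(i)] $K_Y\cong\O_Y(-A)$,
\item[(ii)] $H^*(\O_Y)\cong H^*(\O_{A/F})$ via \eqref{alb},
\item[(iii)] $H|_A=E+F$, and $H+kA$ is ample for $k\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
The generators of $G$ have determinant 1 and fix the cubic forms of the pencil. So the nowhere vanishing 3-form on $R\times E$ with a simple pole along $F\times E$ is $G$-invariant, which proves (i). Part (ii) holds since $R$ is rational.

By construction, $\Sigma\cap A=E$ and $P\cap A=F$. The pull-back of $H$ to $R\times E$ is the sum of $\sum_je_j=3L-F$ on $R$ and a divisor of degree 9 on $E$. Hence, $H$ is ample on every fiber of $Y\to\PP^1$.
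\end{proof}

\begin{lem}\label{family}
All the data $(Y,A,H)$ lie in one smooth projective family over a connected base. The monodromy group of the family acting on
$$
H_1(A,\C)=H_1(F,\C)\oplus H_1(E,\C)
$$
is Zariski dense in $\SL_2(\C)\times\SL_2(\C)$.
\end{lem}

\begin{proof}
Let $T\subset\PP^1$ parameterize the nonsingular Hesse cubics. The Weil pairing which they induce on $G$ is constant on $T$. Let $M$ be the moduli space of elliptic curves $E$ with an isomorphism $G\cong E[3]$ inducing the inverse pairing. Then $M$ is the modular curve of level 3, which is connected and carries a universal curve. The construction of $(Y,A,H)$ can be carried out over $T\times M$ and yields every block.

The monodromy group is the product of the monodromy groups of the two families of elliptic curves. Neither family is isotrivial, so both groups have finite index in $\SL_2(\Z)$.
\end{proof}

\subsection{Gluing data}\label{data}
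Fix $x$, $\phi\colon F_1\to F_2$, and $\Gamma\subset F_1$ as in the Introduction. Let $\phi^\vee$ be the dual isogeny. Since $\deg\phi=9-x<9$, the matrix
$$
\lambda=\begin{pmatrix}3&\phi^\vee\\ \phi&3\end{pmatrix}
$$
defines a polarization of $F_1\times F_2$ with kernel of order $x^2$. If $\epsilon_i$ is the intersection form on $H_1(F_i)$, the alternating form of $\lambda$ is
\begin{equation}\label{form}
\lambda(a,a')=3\epsilon_1(a,a'),\quad
\lambda(b,b')=3\epsilon_2(b,b'),\quad
\lambda(a,b)=\epsilon_2(\phi a,b)
\end{equation}
for $a,a'\in H_1(F_1)$ and $b,b'\in H_1(F_2)$.

Since $x$ is prime to 3, the homomorphism
\begin{equation}\label{kernel}
F_1[x]\longrightarrow\Ker\lambda,\qquad a\mapsto(3a,-\phi a),
\end{equation}
is injective and hence an isomorphism. We view $\Gamma$ as a subgroup of $\Ker\lambda$ via \eqref{kernel}. In a suitable basis $w_1,w_2$ of $\Ker\lambda\cong(\Z/x)^2$, the group $\Gamma$ is generated by $k_1w_1$ and $k_2w_2$ with $k_1k_2=x$. So $\Gamma$ is isotropic for the commutator pairing. By \cite[Section 23]{Mumford}, $\lambda$ descends to a principal polarization $\Theta$ of
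$$
A=(F_1\times F_2)/\Gamma.
$$

\begin{lem}\label{two}
The curves $F_1$ and $F_2$ embed in $A$, and both $(A,\Theta,F_i)$ are triples. If $E_i$ are the complementary curves, then
$$
H_1(A,\Z)\big/\big(H_1(F_1,\Z)+H_1(F_2,\Z)\big)\cong\Gamma,
\qquad F_1\cdot F_2=E_1\cdot E_2=x.
$$
\end{lem}

\begin{proof}
Let $a\in F_1[x]$. If $3a=0$, then $a=0$. If $\phi a=0$, then
$$9a=xa+\phi^\vee\phi a=0,$$
and again $a=0$. So $\Gamma$ meets both factors trivially. By \eqref{form}, we have $\Theta\cdot F_i=3$. The addition map $F_1\times F_2\to A$ has kernel $\Gamma$, which gives the isomorphism and $F_1\cdot F_2=x$. Finally, by \eqref{FE},
\[
E_1\cdot E_2=(3\Theta-F_1)\cdot(3\Theta-F_2)=18-9-9+x.\qedhere
\]
\end{proof}

\section{The 3-folds and their topology}\label{threefolds}

\subsection{Smoothing}
Let $Y_1$ and $Y_2$ be the blocks of the two triples of Lemma \ref{two}, with divisors $H_1$ and $H_2$. Let
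$$
X_0=Y_1\cup_AY_2.
$$
We use the logarithmic Bogomolov-Tian-Todorov theorem of Felten and Petracci \cite{FP}: \emph{in characteristic 0, the log smooth deformations of a proper, log smooth, saturated space over a log point are unobstructed if the log canonical bundle is trivial.}\footnote{The original result of \cite{KN} does not apply, since $H^1(\O_{Y_i})\ne0$.}

\begin{prop}\label{smooth}
There is a projective family $\mathcal X\to\Delta$ over a nonsingular pointed curve with nonsingular total space and central fiber $X_0$, whose other fibers are Calabi-Yau 3-folds.
\end{prop}

\begin{proof}
By \eqref{FE}, the line bundles $\O_A(E_i+F_i)$ are numerically equivalent. Both are symmetric, so their squares are isomorphic. Hence, the divisors $2H_i+kA$ define a line bundle on $X_0$, which is ample for $k\gg0$ by Lemma \ref{block}.

Since $A\to A/F_1\times A/F_2$ is an isogeny, the restriction
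$$
H^1(\O_{Y_1})\oplus H^1(\O_{Y_2})\longrightarrow H^1(\O_A)
$$
is an isomorphism. Also, $H^2(\O_{Y_i})=0$. The Mayer-Vietoris sequence yields
\begin{equation}\label{vanish}
H^1(\O_{X_0})=H^2(\O_{X_0})=0.
\end{equation}
The generators of $K_{Y_i}(A)$ may be scaled to have opposite residues on $A$, so the dualizing sheaf of $X_0$ is trivial.

Both normal bundles of $A$ are trivial. Therefore, $X_0$ is $d$-semistable and carries a log structure which is log smooth and saturated over the standard log point \cite{KN}. The log canonical bundle is the dualizing sheaf. By \cite{FP}, there is a formal deformation over $\C[[t]]$ with local equation $z_1z_2=t$ along $A$.

By \eqref{vanish}, the ample line bundle lifts, and we obtain a formal arc in a Hilbert scheme. By Artin approximation, the arc agrees modulo $t^2$ with a map from a nonsingular pointed curve $\Delta$. The resulting total space is nonsingular along $X_0$, as this depends only on the family modulo $t^2$. After shrinking $\Delta$, the other fibers are nonsingular. By \eqref{vanish}, they satisfy $H^1(\O)=0$, and the generator of the dualizing sheaf of $X_0$ extends to them.
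\end{proof}

Let $X=X(\phi,\Gamma)$ be a nonsingular fiber of any such family. None of our results depends upon the choices made.

Let $Y_i^\circ\subset Y_i$ be the preimage of the complement in $\PP^1$ of a small open disk about the image of $A$. As usual for a semistable degeneration with two components, $X$ is diffeomorphic to the fiber sum
\begin{equation}\label{sum}
X\cong Y_1^\circ\ \cup_{A\times S^1}\ Y_2^\circ.
\end{equation}
The duality between the two trivial normal bundles is holomorphic, hence constant. So the gluing in \eqref{sum} is the identity on $A$ and a reflection on $S^1$.

\subsection{The fundamental group}

\begin{prop}\label{pi1}
$\pi_1(X)\cong\Gamma$.
\end{prop}

\begin{proof}
The complement of a nonsingular fiber in $R$ is simply connected, since the meridian bounds a disk in a section. By the fibration \eqref{alb},
\begin{equation}\label{piY}
\pi_1(Y_i^\circ)=\pi_1(Y_i)=H_1(A,\Z)/H_1(F_i,\Z).
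\end{equation}
The map from $\pi_1(A\times S^1)$ kills the circle and is the quotient map on $H_1(A,\Z)$. Now apply van Kampen's theorem to \eqref{sum}, and use Lemma \ref{two}.
\end{proof}

\subsection{The Brauer group}

\begin{prop}\label{brauer}
We have $h^{1,1}(X)=h^{2,1}(X)=2$. If $x$ is odd, the 2-primary part of $\Br(X)$ is $\Z/2$ when $\phi$ is divisible by 2, and is trivial otherwise.
\end{prop}

\begin{proof}
We take homology with coefficients in $K$, where either $K=\Q$, or $x$ is odd and $K$ is the localization $\Z_{(2)}$. In both cases, $3x$ is a unit.

Consider first a single block. Since $|G|$ is a unit and $G$ acts trivially on $H_*(E)$,
$$
H_*(Y)=H_*(R)_G\otimes H_*(E),\qquad H_*(A)=H_*(F)\otimes H_*(E).
$$
The module $H_2(R)_G$ is free on $e_1$ and $F$. In the Gysin sequence
$$
H_3(Y)\to H_1(A)\to H_2(Y^\circ)\to H_2(Y)\to H_0(A),
$$
the first map therefore has image $H_1(E)$, and the last has kernel freely generated by $F$ and $E$. We obtain
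\begin{equation}\label{gysin}
0\to H_1(A)/H_1(E)\to H_2(Y^\circ)\to K\langle F,E\rangle\to0,
\end{equation}
where the first map is the product with $S^1$. The composition of $H_2(A)\to H_2(Y^\circ)$ with the second map kills $H_1(F)\otimes H_1(E)$, so equals
$$
\gamma\mapsto\tfrac19\big((\gamma\cdot E)F+(\gamma\cdot F)E\big).
$$

By \eqref{piY}, the kernel of $H_1(A\times S^1)\to H_1(Y_1^\circ)\oplus H_1(Y_2^\circ)$ is generated by the circle. The Mayer-Vietoris sequence of \eqref{sum} reads
$$
H_2(A)\oplus H_1(A)\to H_2(Y_1^\circ)\oplus H_2(Y_2^\circ)\to H_2(X)\to K\to0.
$$
Since $E_1\cdot E_2=x$ is a unit, $H_1(A)$ maps isomorphically onto the sum of the two submodules on the left of \eqref{gysin}. Hence,
$$
H_2(X)\cong K\oplus\operatorname{Coker}\alpha,
$$
where
$$
\alpha\colon H_2(A)\to K^4,\qquad
\gamma\mapsto(\gamma\cdot F_1,\ \gamma\cdot E_1,\ \gamma\cdot F_2,\ \gamma\cdot E_2).
$$

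A matrix and its transpose have the same elementary divisors. By \eqref{FE}, the image of the transpose of $\alpha$ is the span $W\subset H^2(A)$ of $F_1$, $F_2$, and $\Theta$. Pull-back gives an isomorphism
$$
H^2(A)\cong H^2(F_1\times F_2)=K\langle F_1,F_2\rangle\oplus\Hom\big(H_1(F_1),H_1(F_2)\big).
$$
By \eqref{form}, the last component of $\Theta$ is $\pm\phi_*$. So $W$ has rank 3, and the torsion of $H_2(X)$ is isomorphic to that of
\begin{equation}\label{tors}
\Hom\big(H_1(F_1),H_1(F_2)\big)\big/K\phi_*.
\end{equation}

Taking $K=\Q$, we find $b_2(X)=2$. Since $\chi_{top}(X)=0$ by \eqref{sum}, the Hodge numbers follow. Now take $K=\Z_{(2)}$. The isogeny $\phi$ has degree at most 8, so is not divisible by 4. The torsion of \eqref{tors} is therefore $\Z/2$ if $\phi$ is divisible by 2, and 0 otherwise. Finally, $\Br(X)$ is the torsion of $H^3(X,\Z)$, which is isomorphic to the torsion of $H_2(X,\Z)$.
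\end{proof}

\subsection{Curve classes}
The pairs of divisors $(A,0)$ and $(2H_1,2H_2)$ define line bundles on $X_0$. Let
$$
D,\ 2H\ \in\ H^2(X,\Q)
$$
be the pull-backs of their Chern classes under the specialization map $X\to X_0$.

\begin{lem}\label{lattice}
The map $\beta\mapsto(D\cdot\beta,\,H\cdot\beta)$ identifies $N_1(X)$ with a sublattice $\Pi\subset\Z^2$ which is independent of $x$, $\phi$, and $\Gamma$. So are the cubic form and the linear form $c_2(X)$, written in the basis $D,H$.
\end{lem}

\begin{proof}
By \eqref{piY}, $H_1(A,\Z)$ injects into $H_1(Y_1,\Z)\oplus H_1(Y_2,\Z)$. Hence, the specialization of a class $\beta\in H_2(X,\Z)$ can be written as $\beta_1+\beta_2$ with $\beta_i\in H_2(Y_i,\Z)$. Since $\O_{\mathcal X}(Y_1)$ is trivial on $X$, we have
\begin{equation}\label{split}
D\cdot\beta=A\cdot\beta_1=A\cdot\beta_2,\qquad
H\cdot\beta=H_1\cdot\beta_1+H_2\cdot\beta_2.
\end{equation}
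Conversely, suppose $A\cdot\beta_1=A\cdot\beta_2$. Since $A$ is connected, the $\beta_i$ are represented by cycles meeting $A$ transversally at the same points with the same signs. These glue to a cycle in \eqref{sum}.

So the image $\Pi$ is determined by the set of pairs $(A\cdot\beta_i,H_i\cdot\beta_i)$ realized on a block. By Lemma \ref{family}, this set is the same for all blocks. It contains $(1,-1)$ and $(0,9)$, from the classes $e_1$ and $F$. Thus, $\Pi$ has rank $2=b_2(X)$, and $N_1(X)\to\Pi$ is an isomorphism.

By \eqref{vanish}, every line bundle $\mathcal L$ on $X_0$ extends to the nearby fibers, where its Euler characteristic is
$$
\chi(\mathcal L|_{Y_1})+\chi(\mathcal L|_{Y_2})-\chi(\mathcal L|_A).
$$
For the classes $aD+2bH$, the result depends only upon $a$ and $b$, again by Lemma \ref{family}. By Riemann-Roch, it determines the cubic form and $c_2(X)$.
\end{proof}

\section{The curve counts}\label{counts}

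\subsection{Relative invariants}
Let $Y$ be a block, and let $\mu=(\mu_1,\ldots,\mu_\ell)$ be a sequence of positive integers with sum $|\mu|=n$. The empty sequence is allowed. Let
$$
\ev\colon\overline M^{\,\bullet}_g(Y/A,\beta,\mu)\longrightarrow A^\ell
$$
be the evaluation map on the moduli space of relative stable maps with contact orders $\mu$, see \cite{Li1}. The domains may be disconnected, but no connected component is contracted. Define
$$
Z_{\mu,h}(Y/A)=\sum_g\sum_\beta u^{2g-2}\,
\ev_*\big[\overline M^{\,\bullet}_g(Y/A,\beta,\mu)\big]^{vir}
\ \in\ H_*(A^\ell,\Q)(\!(u)\!).
$$
The inner sum is over the effective classes with $A\cdot\beta=n$ and $H\cdot\beta=h$. By the ampleness in Lemma \ref{block}, the sum is finite, and is empty for $h$ sufficiently negative.

We require two results of Li \cite{Li1,Li2}. First, relative invariants are unchanged in smooth projective families of pairs. Second, the invariants of the general fiber of $\mathcal X\to\Delta$, summed over classes with the same specialization, are given by the degeneration formula. By \eqref{split}, the formula here takes the form
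\begin{equation}\label{degen}
Z_{GW,(n,h)}(X)=\sum_{|\mu|=n}\ \sum_{h_1+h_2=h}
\frac{\mu_1\cdots\mu_\ell}{\ell!}\,u^{2\ell}\,
\big\langle Z_{\mu,h_1}(Y_1/A),\,Z_{\mu,h_2}(Y_2/A)\big\rangle,
\end{equation}
where the bracket is the intersection pairing on $A^\ell$.

\subsection{Monodromy}
Let $U=\C^2$ have the standard symplectic form $\epsilon$. Give a second copy of $\C^2$ the symmetric bilinear form with orthonormal basis $f_1,f_2$. The tensor product
$$
V=\C^2\otimes U
$$
carries a symplectic form $\omega$.

\begin{defn}
A \emph{marking} of a triple $(A,\Theta,F)$ is a linear isomorphism
$$
m\colon H_1(A,\C)\longrightarrow V
$$
which takes $\Theta$ to $\omega$ and $H_1(F,\C)$ to $f_1\otimes U$.
\end{defn}

No integrality is required of a marking. Any two markings of a triple differ by an element of the group
$$
S=\SL(f_1\otimes U)\times\SL(f_2\otimes U).
$$
A marking induces an isomorphism
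$$
m_*\colon H_*(A^\ell,\C)\longrightarrow\Lambda^*(V^{\oplus\ell}).
$$
The intersection pairing of a torus is determined by the exterior algebra structure and the orientation class. The orientation class of $A$ is $\Theta^2/2$. So $m_*$ takes the intersection pairing to a fixed pairing $\langle\ ,\ \rangle$ on $\Lambda^*(V^{\oplus\ell})$, which is invariant under all automorphisms of $(V,\omega)$.

\begin{prop}\label{universal}
The series
$$
\mathsf z_{\mu,h}=m_*Z_{\mu,h}(Y/A)\ \in\ \Lambda^*(V^{\oplus\ell})(\!(u)\!)
$$
is $S$-invariant, and is the same for all blocks and all markings.
\end{prop}

\begin{proof}
The divisors $A$ and $H$ are defined over the whole family of Lemma \ref{family}. By deformation invariance, each coefficient of $Z_{\mu,h}(Y/A)$ is a flat section of the local system $H_*(A^\ell,\C)$. Its stabilizer in $S$ is Zariski closed and contains the monodromy group, so equals $S$ by Lemma \ref{family}. Hence, $\mathsf z_{\mu,h}$ does not depend upon the marking.

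The base of the family is connected, and parallel transport takes markings to markings. So $\mathsf z_{\mu,h}$ does not depend upon the block.
\end{proof}

\subsection{The angle}
Let $r_\theta$ be the automorphism of $(V,\omega)$ induced by the rotation of $\C^2$ through the angle $\theta$.

\begin{lem}\label{angle}
Let $(A,\Theta,F_1)$ and $(A,\Theta,F_2)$ be the triples of Section \ref{data}. Define $\theta\in(0,\pi/2)$ by $\sin^2\theta=x/9$. There is a marking $m$ of the first triple for which $r_\theta^{-1}\circ m$ is a marking of the second.
\end{lem}

\begin{proof}
Let $d=\deg\phi=9-x$, so $3\cos\theta=\sqrt d$. Choose an isomorphism $j\colon H_1(F_1,\C)\to U$ with $j^*\epsilon=3\epsilon_1$. Since $\phi_*$ is invertible over $\C$, we may define $m$ on
$$H_1(A,\C)=H_1(F_1,\C)\oplus H_1(F_2,\C)$$
by the formulas
$$
m(a)=f_1\otimes ja,\qquad
m(\phi a)=\sqrt d\,(\cos\theta\,f_1+\sin\theta\,f_2)\otimes ja
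$$
for $a\in H_1(F_1,\C)$. Then,
\begin{align*}
\omega\big(m(a),m(a')\big)&=3\epsilon_1(a,a'),\\
\omega\big(m(\phi a),m(\phi a')\big)&=3d\,\epsilon_1(a,a')=3\epsilon_2(\phi a,\phi a'),\\
\omega\big(m(a),m(\phi a')\big)&=d\,\epsilon_1(a,a')=\epsilon_2(\phi a,\phi a').
\end{align*}
Comparison with \eqref{form} shows $m^*\omega=\Theta$. The images of $H_1(F_1,\C)$ and $H_1(F_2,\C)$ are $f_1\otimes U$ and $r_\theta(f_1\otimes U)$.
\end{proof}

\subsection{Proof of Theorem \ref{poly}}
Apply the marking $m$ of Lemma \ref{angle} to both factors in \eqref{degen}. By Proposition \ref{universal},
\begin{equation}\label{master}
Z_{GW,(n,h)}(X)=\sum_{|\mu|=n}\ \sum_{h_1+h_2=h}
\frac{\mu_1\cdots\mu_\ell}{\ell!}\,u^{2\ell}\,
\big\langle\mathsf z_{\mu,h_1},\ r_\theta\,\mathsf z_{\mu,h_2}\big\rangle.
\end{equation}
The right side depends upon $\phi$ and $\Gamma$ only through $\theta$.

The eigenvalues of $r_\theta$ on $V$ are $e^{\pm i\theta}$, each with multiplicity 2. So every coefficient of the bracket in \eqref{master} is a trigonometric polynomial in $\theta$ of degree at most $2\ell\le2n$. The group $S$ contains $-1$ and the element $\kappa=(1,-1)$, and
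$$
r_{\theta+\pi}=(-1)\circ r_\theta,\qquad r_{-\theta}=\kappa\circ r_\theta\circ\kappa.
$$
By $S$-invariance, the bracket is even and has period $\pi$. It is therefore a polynomial of degree at most $n$ in $\sin^2\theta=x/9$.

The degree $n$ is additive in products, so the same bound holds for the coefficients $N_{g,(n,h)}$ of the logarithm. \qed

\subsection{Proof of Theorem \ref{main}}
An effective class on $X$ specializes to an effective class on $X_0$. Since $A$ is nef on $Y_1$, all curve counts with $n<0$ vanish. By Theorem \ref{poly}, Proposition \ref{brauer}, and Lemma \ref{lattice}, any two 3-folds $X(\phi,\Gamma)$ with the same value of $x$ have the same curve counts.

For the first pair, take $x=1$ and $\Gamma=0$. Let $\phi$ be a cyclic isogeny of degree 8, and let $\phi'$ be twice an isogeny of degree 2. Both 3-folds are simply connected by Proposition \ref{pi1}. By Proposition \ref{brauer}, the 2-primary parts of their Brauer groups are $0$ and $\Z/2$.

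For the second pair, take $x=4$ and any isogeny $\phi$ of degree 5. Let $\Gamma\subset F_1$ be cyclic of order 4, and let $\Gamma'=F_1[2]$. The fundamental groups are given by Proposition \ref{pi1}. \qed

\section{First calculations}\label{examples}

\subsection{Rational curves}
By \cite{BryanLeung,HSS}, the genus 0 invariants $N^R_\gamma$ of the rational elliptic surface in the classes of degree 1 over $\PP^1$ satisfy
\begin{equation}\label{res}
\sum_{F\cdot\gamma=1}N^R_\gamma\,w^{L\cdot\gamma}
=9\prod_{k\ge1}(1-w^k)^{-4}=9+36w+126w^2+\ldots\,.
\end{equation}
The three terms shown count the exceptional curves, the lines through 2 base points, and the conics through 5 base points of a general pencil.

\begin{prop}\label{genus0}
For $X=X(\phi,\Gamma)$,
$$
\sum_{d\ge0}N_{0,(1,3d-2)}\,w^d=x\prod_{k\ge1}(1-w^k)^{-8}.
$$
\end{prop}

\begin{proof}
A connected genus 0 map to a block $Y$ lifts to $R\times E$ and is constant in $E$. So the moduli space of such maps relative to $A$, with $\mu=(1)$, is
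$$
\big(\overline M_0(R/F)\times E\big)\big/G,
$$
with the product virtual class. The relative invariants of $R/F$ which occur equal $N^R_\gamma$. This follows by degeneration to the normal cone of $F$, since the only rational curves in $F\times\PP^1$ are rulings.

A class $\gamma$ with $F\cdot\gamma=1$ has $H$-degree $3L\cdot\gamma-1$. The evaluation map takes each copy of $E$ to a translate of $E\subset A$. After dividing \eqref{res} by $|G|=9$, we find that the connected genus 0 relative series of $Y$ is
$$
[E]\cdot\prod_{k\ge1}(1-w^k)^{-4}.
$$
By the degeneration formula, the series for $X$ is the intersection product of the series for $Y_1$ and $Y_2$. We conclude by Lemma \ref{two}, since $E_1\cdot E_2=x$.
\end{proof}

\subsection{The list}
By Proposition \ref{genus0}, the common curve counts of Theorem \ref{main} are nonzero in infinitely many classes, and
$$
N_{0,(1,-2)}=x=|\pi_1(X)|.
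$$
The construction yields at least ten homotopy types, among them four pairs with the same curve counts:
$$
\begin{array}{c|c|c|c}
x&\deg\phi&\pi_1(X)&\text{2-primary part of }\Br(X)\\ \hline
1&8&0&0\ \text{ or }\ \Z/2\\
2&7&\Z/2&\\
4&5&\Z/4\ \text{ or }\ \Z/2\times\Z/2&\\
5&4&\Z/5&0\ \text{ or }\ \Z/2\\
7&2&\Z/7&0\\
8&1&\Z/8\ \text{ or }\ \Z/4\times\Z/2&
\end{array}
$$
We have not computed the last column for even $x$.

\end{document}
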